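\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Generic convergence of the singular Yamabe flow]
{Generic convergence of the Yamabe flow on singular spaces with positive Yamabe constant}
\author{Claude}
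\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E99; 53C18; 58J35}

\begin{abstract}
We prove that on a large class of compact stratified spaces of dimension $n\geq 6$, the normalized Yamabe flow converges from every initial metric, of arbitrary energy, in a generic positive conformal class. In the same conformal classes the Yamabe constant is strictly below the local Yamabe constant, so that the Yamabe problem has a minimizer. The result covers spaces of any depth modelled on Ricci-flat cones, and wedge spaces with non-Einstein links, whose bubbles are not classified. No positive mass theorem is used. The main tool is a splitting lemma, which reduces the gradient inequality near a sum of bubbles to the case of a single bubble.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

By the work of Yamabe, Trudinger, Aubin and Schoen, surveyed in \cite{LP}, every conformal class on a closed manifold contains a metric of constant scalar curvature. Hamilton proposed to obtain such a metric as the limit of the normalized Yamabe flow
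\begin{equation}\label{YF}
\partial_t g(t)=-(S-\rho)\,g(t),
\end{equation}
where $S$ is the scalar curvature of $g(t)$ and $\rho$ is its mean value. After results of Ye \cite{Ye} and of Schwetlick and Struwe \cite{SS}, Brendle \cite{Br1,Br2} proved convergence for arbitrary initial energy. His proof relies on the positive mass theorem, for which we refer to \cite{BW} in general dimension.

On singular spaces much less is known. Akutagawa, Carron and Mazzeo \cite{ACM} found a minimizer whenever the Yamabe constant $Y$ is smaller than the local Yamabe constant $Y_\ell$. Minimizers need not exist, by examples of Viaclovsky \cite{Via} and of Akutagawa and Mondello \cite{AM}. Freguglia and Malchiodi \cite{FM} verified $Y<Y_\ell$ for generic metrics at isolated conical points whose link is a strictly stable Einstein manifold, and asked about other types of singularities.

For the flow, Bahuaud and Vertman \cite{BV} proved convergence on wedge spaces of negative scalar curvature. In the positive case Lye and Vertman \cite{LV} proved long-time existence. They left convergence open for want of a singular positive mass theorem, and suggested $Y<Y_\ell$ as the relevant condition. Carron, Lye and Vertman \cite{CLV} then obtained convergence at low energy and a concentration--compactness dichotomy. They also analysed an orbifold on which the flow does not converge. Brendle's theorem therefore cannot hold for all singular metrics. We prove that it holds for generic ones.

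\begin{Thm}\label{main}
Let $(M,g_*)$ be the regular part of a compact stratified space of dimension $n\geq6$, subject to two assumptions that are stated precisely below:
\begin{enumerate}
\item $g_*$ approaches its tangent cones together with its derivatives;
\item either the Ricci curvature is bounded and the cone angles are less than $2\pi$, or $M$ is a wedge space with scalar-flat cones as in Assumption \ref{A2}.
\end{enumerate}
Let $\cG$ be the space of metrics with the same tangent cones and positive Yamabe constant, defined in \S\ref{metrics}. Then for every $g$ in a residual subset of $\cG$:
\begin{enumerate}
\item[(i)] the normalized Yamabe flow converges to a metric of constant scalar curvature, for every initial metric conformal to $g$;
\item[(ii)] $Y(M,g)<Y_\ell$, and in particular $Y(M,g)$ is attained.
\end{enumerate}
\end{Thm}

There is no restriction on the initial energy or, in the first case, on the depth of the stratification. No stability of the links is required. Both the condition proposed in \cite{LV} and convergence thus hold generically. We do not claim that the former implies the latter. Our proof uses a localized form of that condition, see Theorem \ref{criterion}.

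\subsection{Assumptions on the singularities}
Let $\Mb$ be a compact connected smoothly stratified space of dimension $n\geq 3$, without strata of codimension one. Let $M$ be its regular part, $\Sigma\neq\emptyset$ its singular set, and $g_*$ an iterated edge metric in the sense of \cite{ACM,BKMR}. Distances refer to $g_*$, and $\sigma:=\dist(\cdot,\Sigma)$.

The tangent cone at a point of a $j$-dimensional stratum is $\cC=\R^j\times C(Z)$. We take the link $Z$ to be connected. We call $\R^j$ the \emph{spine} of $\cC$, and write $|y|$ for the distance to the origin. At a regular point $\cC=\R^n$ is its own spine.

\begin{Assump}\label{A1}
Along each stratum the link is constant up to isometry. Each $x\in\Sigma$ has a stratum-preserving chart $\varphi$, defined near the origin of its tangent cone and smooth on the regular part, such that for every $k\geq 0$
\[
\sigma^k|\nabla^k(\varphi^*g_*-g_\cC)|\to0\quad\text{as }|y|\to0 .
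\]
The links satisfy the same assumption.
\end{Assump}

The \emph{model cones} are the tangent cones of $\Mb$, the tangent cones of these, and so on. There are finitely many of them. We write $\lambda_1(Z)$ for the first non-zero eigenvalue of the Laplacian of $Z$.

\begin{Assump}\label{A2}
One of the following holds.
\begin{enumerate}
\item[(A)] The Ricci curvature of $g_*$ is bounded on $M$, and $\lambda_1(Z)>\dim Z$ for the link of every singular model cone.
\item[(B)] The links are smooth. The charts have a fixed size and satisfy
\[
\sigma^k|\nabla^k(\varphi^*g_*-g_\cC)|\leq C_k|y|,
\]
uniformly in $x\in\Sigma$. Each link $Z$ has scalar curvature $\dim Z(\dim Z-1)$. It is either Einstein with $\lambda_1(Z)>\dim Z$, or has no point at which its sectional curvature is constant.
\end{enumerate}
\end{Assump}

For a circle, $\lambda_1(Z)>1$ says that the cone angle is less than $2\pi$. For the other links in (A) the eigenvalue condition only excludes superfluous strata, since otherwise $C(Z)$ splits off a line \cite{Mon}. Case (A) contains all orbifolds without mirrors. Case (B) contains the wedge metrics $dx^2+x^2g_Z+g_B+O(x)$ of \cite{BV,LV} with isometric fibres of the stated kind. In both cases the model cones are scalar-flat, and in case (A) they are Ricci-flat.

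\subsection{The space of metrics and the Yamabe constant}\label{metrics}
Put $p=\frac{2n}{n-2}$, $q=p-1$, $p'=p/q$ and $a_n=\frac{4(n-1)}{n-2}$. For a metric $g$ with scalar curvature $S_g$ we write
\[
L=-a_n\Delta_g+S_g,\quad Q_g(v)=\int_M a_n|\nabla v|^2+S_gv^2,\quad \cY_g(v)=\frac{Q_g(v)}{\|v\|_p^2}.
\]
The Yamabe constant $Y(M,g)$ is the infimum of $\cY_g$ on $H^1=H^1(M)$. The local Yamabe constant $Y_\ell$ of \cite{ACM} is the smallest of the Yamabe constants $Y(\cC)$ of the tangent cones.

Iterated edge metrics are customarily required to approach their models at a H\"older rate \cite{BKMR,Mon}. Accordingly we fix $\alpha\in(0,1)$, with $\alpha<\frac12$ in case (B), and set
\[
[h]_m:=\max_{k\leq m}\,\sup_M\,\sigma^{k-\alpha}|\nabla^kh|.
\]
Let $\cG'$ be the set of smooth metrics $g$ on $M$ with $[g-g_*]_2<\infty$ and $Y(M,g)>0$. Let $\cG\subset\cG'$ consist of those for which $\sigma^{k-\alpha}|\nabla^k(g-g_*)|\to0$ at $\Sigma$ for every $k$. With the norms $[\,\cdot\,]_m$, the set $\cG$ is open in an affine Fr\'echet space. Hence residual subsets are dense. All these metrics have the same tangent cones and the same $Y_\ell$.

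\subsection{The normalized Yamabe flow}
An \emph{initial metric} conformal to $g\in\cG'$ is a unit volume metric $u_0^{4/(n-2)}g$ with bounded scalar curvature $S_0$, where $u_0\in H^1\cap C^\infty(M)$ and both $u_0$ and $1/u_0$ are bounded. Such metrics exist, see \S\ref{facts}. We say that the initial metric has \emph{size at most $N$} if $u_0\leq N$ and $\rho(0)\leq N$.

By \cite[\S\S2--3]{CLV}, which extends \cite{LV}, the flow $g(t)=u^{4/(n-2)}g$ exists for all time, $u$ and $1/u$ are bounded on finite time intervals, and
\begin{equation}\label{flow}
\partial_tu=\tfrac{n-2}{4}(\rho-S)u,\qquad S=u^{-q}Lu,\qquad S\geq-\|S_0\|_\infty .
\end{equation}
We say that the flow \emph{converges} if $u(t)$ tends to a limit $u_\infty$, uniformly on $M$ and smoothly on compact subsets, such that $\inf u_\infty>0$ and $u_\infty^{4/(n-2)}g$ has constant scalar curvature.

\subsection{A criterion for convergence}
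Theorem \ref{main} rests on a criterion that is valid in every dimension. The \emph{local Aubin inequality}, made precise in Definition \ref{Aubin}, asks that near each highly concentrated standard bubble there be a test function whose Yamabe quotient is less than that of the bubble.

\begin{Thm}\label{criterion}
Let $n\geq3$, and let Assumptions \ref{A1} and \ref{A2}\textup{(A)} hold. If $g\in\cG'$ satisfies the local Aubin inequality, then the flow converges for every initial metric conformal to $g$. Moreover, for each $N$ there is a $[\,\cdot\,]_2$-neighbourhood of $g$ in which all flows with initial metric of size at most $N$ converge.
\end{Thm}

On orbifolds this gives an explicit condition. Let $W$ be the Weyl tensor and $d=\lfloor\frac{n-2}2\rfloor$.

\begin{Cor}\label{orbifold}
Let $g$ be a smooth metric of positive Yamabe constant on a compact connected orbifold of dimension $n\geq6$, with singular set of codimension at least two. Let $G_x$ be the Green's function of $L$ with pole $x$. Suppose that $G_x^{4/(n-2)}g$ has positive ADM mass at each point $x$ where $\nabla^kW(x)=0$ for all $k\leq d-2$. Then the flow converges for every initial metric conformal to $g$.
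\end{Cor}

\subsection{The overarching strategy}
As in \cite{Br1}, convergence follows from a one-sided \L ojasiewicz--Simon inequality near sums of bubbles. Related inequalities appear in \cite{MRS,JXZ}. Brendle's proof expands the interactions of explicit bubbles, which are not available here. In \S\ref{s:split} we instead cut the right-hand side of the equation into pieces, and show that their interaction lowers the energy. This uses only the Sobolev inequality and the positivity of the Green operator. In \S\ref{s:one} we treat a single piece, which may be degenerate. In \S\ref{s:flow} we deduce convergence and its stability under perturbation of the metric.

It then suffices to verify the one-bubble inequality for enough metrics. At regular points we use the test functions of \cite{Br2}. Near $\Sigma$, the Laplacian comparison theorem on the model cones replaces the positive mass theorem (\S\ref{s:reg}). At singular points we add small, rapid oscillations to the metric, which act as a negative potential (\S\ref{s:sing}). Lowering scalar curvature by small perturbations is an old idea, compare Lohkamp \cite{Loh}. A Baire category argument concludes the proof in \S\ref{s:proof}.

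\section{Blow-ups and the bubble decomposition}

In \S\S2--\ref{s:flow} we assume $n\geq3$, Assumptions \ref{A1} and \ref{A2}, and $g\in\cG'$. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$.

\subsection{Analytic preliminaries}\label{facts}
The space $\Mb$ is Ahlfors $n$-regular and satisfies the Poincar\'e and Sobolev inequalities. Its heat kernel has two-sided Gaussian bounds. The space $H^1$ embeds compactly into $L^2$ and contains $C_c^\infty(M)$ as a dense subspace. See \cite{ACM,ACM2,CLV}. Since the strata have codimension at least two, induction over the charts gives
\begin{equation}\label{tube}
\Vol\big(B(x,r)\cap\{\sigma<t\}\big)\lesssim t^2r^{n-2}.
\end{equation}
For $0<s\leq2$ it follows that $\int_{B(x,r)}\sigma^{s-2}\lesssim r^{n+s-2}$. Thus $\sigma^{s-2}$ is in the Kato class. Put
\[
V_{x,\eps}=\Big(\frac{\eps}{\eps^2+\dist(x,\cdot)^2}\Big)^{\frac{n-2}2}.
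\]
For every $\tau>0$ we obtain
\begin{equation}\label{Kato}
\int\sigma^{s-2}\psi^2\leq\tau\|\nabla\psi\|_2^2+C_\tau\|\psi\|_2^2,\qquad
\int\sigma^{s-2}V_{x,\eps}^2\lesssim\eps^s\ \text{ if }s<n-2 .
\end{equation}

Since $|S_g|\lesssim\sigma^{\alpha-2}$, the form $Q=Q_g$ is bounded on $H^1$ and depends continuously on $g$ in the norm $[\,\cdot\,]_2$. As $Y(M,g)>0$, we may use $\|v\|=Q(v)^{1/2}$ as the norm of $H^1$.

For large $\Lambda$ the series $\phi=\sum_k\big(-(-a_n\Delta+\Lambda)^{-1}S_g\big)^k1$ converges, takes values in $[\frac12,\frac32]$, and solves $L\phi=\Lambda(1-\phi)$. Hence $\phi^{4/(n-2)}g$ has bounded scalar curvature. The Gaussian bounds, applied in this conformal gauge, show that $G=L^{-1}$ satisfies
\begin{equation}\label{Green}
G(x,y)\asymp\dist(x,y)^{2-n},\qquad\text{and hence}\qquad G(V_{x,\eps}^q)\asymp V_{x,\eps}.
\end{equation}

We work with the $C^2$ functional
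\[
J(v)=\tfrac12Q(v)-\tfrac1p\int v_+^p,\qquad\delta(v):=\|dJ(v)\| .
\]
For $v\geq0$ one has $\max_{t\geq 0}J(tv)=\frac1n\cY(v)^{n/2}$. A \emph{Palais--Smale sequence} is a sequence $v_k\geq0$ such that $J(v_k)$ converges and $\delta(v_k)\to0$. Such a sequence is bounded.

\subsection{Blow-ups}

\begin{Lem}\label{blowup}
Let $x_k\in\Mb$ and $\eps_k\to0$. Along a subsequence there are a model cone $\cC$, radii $R_k\to\infty$, and stratum-preserving, uniformly bi-Lipschitz open embeddings $\varphi_k\colon B_{R_k}\subset\cC\to(\Mb,\eps_k^{-2}g)$ with the following properties. The points $\varphi_k^{-1}(x_k)$ are bounded, and $\eps_k^{-2}\varphi_k^*g\to g_\cC$ uniformly on bounded sets. If $[g-g_*]_m<\infty$, the convergence is in $C^m_{\rm loc}$ on the regular part.
\end{Lem}

\begin{proof}
Let $x_k\to x$. If $x\in M$, use normal coordinates. Otherwise the chart at $x$ reduces the claim to the exact cone $\cC_x$. Let $d_k$ be the distance from $x_k$ to its spine. If $d_k/\eps_k$ is bounded, translate along the spine and dilate. If not, translate and dilate by $d_k^{-1}$. The points then subconverge to a point off the spine, whose tangent cone has a larger spine. Repeat the argument there with the scales $\eps_k/d_k$.
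\end{proof}

We call such data a \emph{blow-up}, and replace $x_k$ by $\varphi_k(0)$. In case (B), if $\cC$ is singular, we always take $\varphi_k$ to be a rescaled chart from Assumption \ref{A2}, with $R_k\eps_k$ a small constant. Let $\chi$ be a cutoff function that equals $1$ on $[0,\frac12]$ and vanishes on $[\frac34,\infty)$. For $\psi\in\dot H^1(\cC)$ we put
\[
T_k\psi=\eps_k^{-\frac{n-2}2}\big(\chi(|y|/R_k)\,\psi\big)\circ\varphi_k^{-1},\qquad V_k=V_{x_k,\eps_k}.
\]
By \eqref{Kato}, $T_k$ preserves $Q$ and the $L^p$-norm in the limit.

\subsection{Bubbles}
A \emph{bubble} is a non-zero solution $0\leq U\in\dot H^1(\cC)$ of $-a_n\Delta U=U^q$. It satisfies $dJ(T_kU)\to0$, and
\begin{equation}\label{quantum}
\int U^p=\cY_\cC(U)^{n/2}=nJ_\cC(U)\geq Y(M,g)^{n/2}.
\end{equation}
The metric $4(1+|y|^2)^{-2}g_\cC$ compactifies $\cC$ to a spherical suspension $\widehat\cC$. This is a stratified space of scalar curvature $n(n-1)$. On $\widehat\cC$ and on $\Mb$, non-zero non-negative solutions of the Yamabe equation are bounded above and below, by Trudinger's argument and \eqref{Green}. In particular $U\asymp(1+|y|^2)^{-(n-2)/2}$.

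For a bubble $U$, or a positive solution of $LU=U^q$ on $\Mb$, let $K_U$ be the span of the eigenfunctions
\[
L\zeta=\mu U^{q-1}\zeta\qquad\text{with }\mu\leq q .
\]
This space is finite-dimensional and contains $U$. Its elements satisfy $|\zeta|\lesssim U$.

\begin{Lem}\label{classify}
Let $\cC$ be $\R^n$, or Ricci-flat with $\lambda_1(Z)>\dim Z$. Then the bubbles on $\cC$ are the standard ones,
\[
U_z=\big(4n(n-1)\big)^{\frac{n-2}4}V_{y,\lambda},\qquad z=(y,\lambda)\in\R^j\times(0,\infty).
\]
The space $K_{U_z}$ has a basis consisting of $U_z$ and its derivatives in $z$.
\end{Lem}

\begin{proof}
The space $\widehat\cC$ is the link of $\R^{j+1}\times C(Z)$. By separation of variables and $\lambda_1(Z)>\dim Z$, its first non-zero eigenvalue is $n$, and the eigenfunctions are the linear functions on $\R^{j+1}$. This gives the second claim.

The metric $\hat g$ of $\widehat\cC$ is Einstein, with cone angles less than $2\pi$. By Mondello's Obata theorem \cite{Mon}, a conformal metric $\phi^{-2}\hat g$ of constant scalar curvature is again Einstein. So $\nabla^2\phi$ is pure trace and $\Delta\phi+n\phi$ is constant. Thus $\phi$ is affine on $\R^{j+1}$, which is the first claim.
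\end{proof}

\begin{Prop}\label{Struwe}
Along a subsequence, every Palais--Smale sequence has the form
\[
v_k=v_\infty+\sum_iT_k^iU_i+o(1)\quad\text{in }H^1 .
\]
Here $v_\infty$ is zero or a positive solution of $Lv=v^q$, and the $U_i$ are finitely many bubbles. The minimum of any two summands tends to zero in $L^p$, and $J(v_k)\to J(v_\infty)+\sum_iJ_{\cC_i}(U_i)$.
\end{Prop}

\begin{proof}
This is Struwe's decomposition \cite{Str}; see also the appendix of \cite{CLV}. We recall the argument. Let $v_\infty$ be the weak limit. By the Brezis--Lieb lemma, $w_k=v_k-v_\infty$ solves $Lw=|w|^{q-1}w$ up to $o(1)$ in $H^{-1}$. If $w_k\not\to0$, choose $x_k$ and $\eps_k$ so that $\int_{B(x,\eps_k)}|w_k|^p$ is maximal at $x=x_k$ and equals a small fixed number.

Small $L^p$-mass implies local strong convergence. To see this, test the equation with a squared cutoff times the difference to the weak limit, and use the Sobolev inequality. Hence $\eps_k\to0$, and in the blow-up $w_k$ converges locally to a solution $U\neq0$. Subtract $T_kU$ and repeat.

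Each remainder tends weakly to zero in all earlier blow-ups. So each new blow-up separates from the earlier ones, in position or in scale. Therefore $U$ is also the weak limit of the rescaled $v_k$, and $U\geq0$. By \eqref{quantum} the process stops.
\end{proof}

\section{Splitting a Palais--Smale sequence}\label{s:split}

The following lemma requires no information on the shape of the summands.

\begin{Lem}\label{split}
Let $u_k=\sum_iW_{i,k}+o(1)$ be a Palais--Smale sequence. Suppose that the finitely many $W_{i,k}\geq0$ are bounded in $H^1$, that $\delta(W_{i,k})\to0$, and that $\|\min(W_{i,k},W_{j,k})\|_p\to0$ for $i\neq j$. Then there are functions $0\leq v_{i,k}=W_{i,k}+o(1)$ and numbers $0\leq I_k\to0$ with the following properties. Dropping the index $k$, and writing $\delta=\delta(u)$ and $r_i=Lv_i-v_i^q$, we have
\begin{align}
J(u)&\leq\sum_iJ(v_i)-I+C\big(\delta^2+I^{1+\frac2{n+2}}\big),\label{sp1}\\
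\|r_i\|_{p'}^2&\lesssim\delta^2+I^{1+\frac2{n+2}},\label{sp2}\\
\int|r_i|\,G(u^q)&\lesssim\delta+I.\label{sp3}
\end{align}
\end{Lem}

\begin{proof}
\emph{Step 1: A self-consistent partition.} Put $F=u^q$, so that $F=\sum W_i^q+o(1)$ in $L^{p'}$. We look for a measurable partition $(A_i)$ of $M$ such that
\begin{equation}\label{partition}
v_i:=G(1_{A_i}F)\quad\text{satisfies}\quad v_i=\max_jv_j\ \text{ on }A_i .
\end{equation}
The argument is modelled on Lloyd's clustering algorithm. Fix a small $\omega>0$. Consider the tuples of measurable functions $\chi_i\geq0$ with $\sum\chi_i=1$ and
\[
\omega(\chi):=\max_i\|\chi_iF-W_i^q\|_{p'}\leq\omega .
\]
For large $k$ this set is non-empty: partition $M$ according to the largest $W_i$. It is also weak-$*$ compact in $L^\infty$. The function $P(\chi)=\sum_i\|G(\chi_iF)\|^2$ is weak-$*$ continuous, because $F\in L^{p'}$ is fixed and $H^1\subset L^2$ is compact. Let $\chi$ maximize $P$, and put $v_i=G(\chi_iF)\geq0$. Then $\|v_i-W_i\|\lesssim\omega(\chi)+o(1)$.

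Choose a partition with $v_i=\max_jv_j$ on $A_i$. On $A_j$, for $j\neq i$, we have
\[
W_i\leq\min(W_i,W_j)+|v_i-W_i|+|v_j-W_j| .
\]
So $\|W_i1_{A_i^c}\|_p\lesssim\omega(\chi)+o(1)$, and hence
\begin{equation}\label{contract}
\omega(1_A)\leq C\omega(\chi)^q+o(1).
\end{equation}
Since $q>1$, the tuple $1_A=(1_{A_i})$ is a competitor if $\omega$ is small. Moreover
\[
P(1_A)-P(\chi)=2\sum_i\int(1_{A_i}-\chi_i)Fv_i+\sum_i\big\|G\big((1_{A_i}-\chi_i)F\big)\big\|^2 .
\]
The first sum is non-negative by the choice of $A_i$. By maximality the second sum vanishes, so $\chi_iF=1_{A_i}F$. This proves \eqref{partition}. Now \eqref{contract} gives $\omega(\chi)\to0$, that is, $v_i=W_i+o(1)$.

\emph{Step 2: The interaction controls the overlap.} Put
\[
\bar v=\max_iv_i,\qquad w=\sum_iv_i-\bar v,\qquad I=\sum_{i<j}Q(v_i,v_j).
\]
By \eqref{partition},
\begin{equation}\label{twoI}
2I=\int u^qw .
\end{equation}
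Let $v=\min(v_i,v_j)$. Since $Q$ is local, $Q(v_i,v_j)=Q(v,\max(v_i,v_j))$. Using locality once more,
\[
Q(v_i,v_j)-Q(v)=Q\big(v_j,(v_i-v_j)_+\big)+Q\big(v_i,(v_j-v_i)_+\big)\geq0,
\]
because $Lv_i$ and $Lv_j$ are non-negative. As $w\leq\sum_{i<j}\min(v_i,v_j)$, the Sobolev inequality gives $\|w\|_p^2\lesssim I$. Also $w\to0$ in $L^p$, so $I\to0$. By H\"older's inequality and \eqref{twoI},
\[
\int u^{p-2}w^2\leq\Big(\int u^qw\Big)^{\frac{p-2}{p-1}}\Big(\int w^p\Big)^{\frac1{p-1}}\lesssim I^{1+\frac2{n+2}} .
\]
The function $e=u-G(u^q)=u-\bar v-w$ has norm $\delta$. With $\tau=|e|+w$ we conclude that
\begin{equation}\label{Xi}
\Xi:=\int(u+\tau)^{p-2}\tau^2\lesssim\delta^2+I^{1+\frac2{n+2}},\qquad|u^q-\bar v^q|\leq q(u+\tau)^{p-2}\tau .
\end{equation}

\emph{Step 3: The estimates.} On $A_i$ we have $r_i=u^q-\bar v^q$. Off $A_i$ we have $|r_i|=v_i^q\leq w^q$. Thus $|r_i|\lesssim(u+\tau)^{p-2}\tau$ everywhere. H\"older's inequality gives $\|r_i\|_{p'}^2\lesssim\Xi$, which is \eqref{sp2}. Since $G(u^q)\leq u+\tau$, the left-hand side of \eqref{sp3} is at most $C\int(u^q\tau+\tau^p)\lesssim\delta+I$.

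Finally, $dJ$ is Lipschitz on bounded sets, so $J(u)\leq J(\sum v_i)+C\delta^2$. By convexity, $(\sum v_i)^p-\sum v_i^p\geq p\bar v^qw-w^p$. Hence, by \eqref{twoI} and \eqref{Xi},
\[
J\Big(\sum v_i\Big)-\sum J(v_i)\leq I-\int\bar v^qw+\frac1p\int w^p\leq I-2I+C\,\Xi .
\]
This proves \eqref{sp1}.
\end{proof}

\section{The gradient inequality}\label{s:one}

In this section $U$ is either a bubble with a blow-up $T_k$, or a positive solution on $\Mb$. In the second case we put $T_k=\mathrm{id}$ and $V_k=1$. Let
\[
E_k=\Big\{e\in H^1:\int(T_kU)^{q-1}(T_k\zeta)\,e=0\ \text{ for all }\zeta\in K_U\Big\}.
\]

\begin{Lem}\label{convex}
There is $c>0$ such that, for large $k$, we have $d^2J(w)(e,e)\geq c\|e\|^2$ whenever $e\in E_k$ and $\|w-T_kU\|\leq c$. If $v$ and $w$ both lie in this ball and $v-w\in E_k$, then
\begin{equation}\label{slice}
J(v)\leq J(w)+C\delta(v)^2 .
\end{equation}
\end{Lem}

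\begin{proof}
Let $\mu_*>q$ be the first eigenvalue above $q$. Suppose that $e_k\in E_k$ and $\|e_k\|=1$. Any weak limit $e$ of the rescaled $e_k$ has energy at most $1$ and is orthogonal to $K_U$. Hence, along a subsequence,
\[
\int(T_kU)^{q-1}e_k^2\to\int U^{q-1}e^2\leq1/\mu_* .
\]
This proves the first claim at $w=T_kU$. It extends to a ball because $d^2J$ is uniformly continuous on bounded sets. Taylor's formula at $v$ then gives \eqref{slice}.
\end{proof}

\begin{Def}\label{propL}
The metric $g$ has \emph{property \textup{(\L)}} at a bubble $U$ with blow-up $T_k$ if the following holds. Let $0\leq v_k=T_kU+o(1)$ with $r_k:=Lv_k-v_k^q\in L^{p'}$. Then there are $C$ and $\gamma\in(0,1]$ such that, along a subsequence,
\begin{equation}\label{L}
J(v_k)<J_\cC(U)+C\|r_k\|_{p'}^2+C\Big(\int|r_k|V_k\Big)^{1+\gamma}.
\end{equation}
We say that $g$ has property \textup{(\L)} if this holds at all bubbles and all blow-ups.
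\end{Def}

We give two ways of verifying this property.

\subsection{Standard bubbles}

\begin{Def}\label{Aubin}
Let $\cC$ be as in Lemma \ref{classify}. The \emph{local Aubin inequality} holds at a blow-up $(\cC,T_k)$ if the following is true along a subsequence. For $z$ near any given $z_0$, there are functions $0\leq w_k(z)\in H^1$, continuous in $z$ with respect to the $L^p$-norm, such that
\[
\sup_z\|w_k(z)-T_kU_z\|\to0,\qquad\cY_g(w_k(z))<\cY_\cC(U_z).
\]
In case \textup{(A)}, we say that $g$ satisfies the local Aubin inequality if it holds at every blow-up.
\end{Def}

\begin{Lem}\label{AubinL}
The local Aubin inequality at a blow-up implies property \textup{(\L)} at all its bubbles.
\end{Lem}

\begin{proof}
Let $U=U_{z_0}$, and let $(\zeta_l)$ be a basis of $K_U$. The continuous maps
\[
(t,z)\mapsto\Big(\int(T_kU)^{q-1}(T_k\zeta_l)\big(tw_k(z)-v_k\big)\Big)_l
\]
converge uniformly to $\big(\int U^{q-1}\zeta_l(tU_z-U)\big)_l$. By Lemma \ref{classify}, the limit is a local diffeomorphism at its zero $(1,z_0)$. By degree theory there are $(t_k,z_k)\to(1,z_0)$ with $t_kw_k(z_k)-v_k\in E_k$. Now apply \eqref{slice}, and note that
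\[
J(t_kw_k(z_k))\leq\tfrac1n\cY_g(w_k(z_k))^{n/2}<J_\cC(U).\qedhere
\]
\end{proof}

\subsection{Degenerate solutions}
We use Simon's finite-dimensional reduction \cite{Sim}. Work on the compact space $\widehat\cC$ or $\Mb$, in a gauge of bounded scalar curvature. There $U\asymp1$ and $G$ is compact on $L^\infty$. Let $\Pi^\perp$ be the projection onto $K_U^\perp$ with respect to the measure $U^{q-1}d\Vol$. For small $z\in K_U$, the analytic implicit function theorem in $L^\infty$ solves
\[
\phi=\Pi^\perp G\big((U+z+\phi)^q\big).
\]
This yields an analytic family $\Phi(z)=U+z+\phi(z)$ with
\begin{equation}\label{LS}
\Phi(0)=U,\qquad L\Phi-\Phi^q\in U^{q-1}K_U,\qquad|\partial_l\Phi|\lesssim\Phi\asymp U .
\end{equation}
The reduced energy $f(z)=J(\Phi(z))$, computed on $\cC$ or on $\Mb$, is analytic. By \L ojasiewicz's inequality there is $\gamma\in(0,1]$ such that $|f(z)-f(0)|\lesssim|\nabla f(z)|^{1+\gamma}$ near $0$.

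\begin{Lem}\label{degenerate}
Write $\Phi_k=T_k\Phi(z)$ and $\Psi_k=T_k\partial_l\Phi(z)$. Suppose that there are $b_k\geq0$ and $\theta_k\to0$ such that, for all small $z$, all $l$ and all $e\in E_k$,
\begin{enumerate}
\item[(a)] $J(\Phi_k)\leq f(z)-b_k$;
\item[(b)] $|dJ(\Phi_k)\Psi_k-\partial_lf(z)|\leq\theta_k^2$;
\item[(c)] $|dJ(\Phi_k)e|+|d^2J(\Phi_k)(\Psi_k,e)|\leq\theta_k\|e\|$.
\end{enumerate}
Then every sequence $v_k$ as in Definition \ref{propL} satisfies, for large $k$,
\[
J(v_k)\leq f(0)-b_k+C\theta_k^{2+2\gamma}+C\|r_k\|_{p'}^2+C\Big(\int|r_k|V_k\Big)^{1+\gamma}.
\]
If $U$ is a solution on $\Mb$, the hypotheses hold with $b_k=\theta_k=0$.
\end{Lem}

\begin{proof}
Since $\Phi(z)-U-z\perp K_U$, the inverse function theorem gives $z=z_k\to0$ with $e:=v_k-\Phi_k\in E_k$. Write $\delta=\delta(v_k)\lesssim\|r_k\|_{p'}$. By \eqref{slice} and (a),
\[
J(v_k)\leq f(z)-b_k+C\delta^2 .
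\]
By Lemma \ref{convex} and (c), we have $c\|e\|^2\leq(dJ(v_k)-dJ(\Phi_k))e\leq(\delta+\theta_k)\|e\|$. Thus $\|e\|\lesssim\delta+\theta_k$. Since $|\Psi_k|\lesssim\Phi_k$,
\[
\big|dJ(v_k)\Psi_k-dJ(\Phi_k)\Psi_k-d^2J(\Phi_k)(\Psi_k,e)\big|\lesssim\int\Phi_k^{p-2}e^2+|e|^p\lesssim\|e\|^2 .
\]
Also $|dJ(v_k)\Psi_k|\lesssim\int|r_k|V_k$. With (b) and (c) we get
\[
|\nabla f(z)|\lesssim\int|r_k|V_k+\delta^2+\theta_k^2 .
\]
The \L ojasiewicz inequality for $f$ now proves the estimate. The last assertion follows from \eqref{LS} and its derivative in $z$.
\end{proof}

\subsection{Sums of bubbles}

\begin{Prop}\label{gradient}
Let $u_k$ be a Palais--Smale sequence with $J(u_k)\to c>0$. Suppose that $g$ has property \textup{(\L)} at each bubble of its decomposition. Then there are $C,\gamma>0$ such that, along a subsequence,
\[
J(u_k)-c\leq C\delta(u_k)^{1+\gamma}.
\]
The inequality is strict if there is at least one bubble.
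\end{Prop}

\begin{proof}
Apply Lemma \ref{split} to the non-zero summands in Proposition \ref{Struwe}. For a bubble we have $\int_{B(x_k,\eps_k)}u_k^q\gtrsim\eps_k^{(n-2)/2}$, so \eqref{Green} gives $V_k\lesssim G(u_k^q)$. If $v_\infty\neq0$, we likewise have $1\lesssim G(u_k^q)$. Thus \eqref{sp3} gives $\int|r_i|V_k\lesssim\delta+I$ for every piece.

Use \eqref{L} for the bubbles and Lemma \ref{degenerate} for $v_\infty$, and insert the results into \eqref{sp1}. With \eqref{sp2} we obtain
\[
J(u_k)-c\leq-I+C\big(\delta^2+I^{1+\frac2{n+2}}\big)+C(\delta+I)^{1+\gamma},
\]
with strict inequality if there is a bubble. Since $I\to0$, the term $-I$ absorbs the higher powers of $I$.
\end{proof}

\section{Convergence of the flow and its stability}\label{s:flow}

Along the flow we put
\[
v=\rho^{\frac{n-2}4}u,\qquad D(t)^2=\int(S-\rho)^2\,d\Vol_{g(t)} .
\]
Then $Lv=(S/\rho)v^q$ and $\rho'=-\frac{n-2}2D^2$. Since $Y(M,g)\leq\rho\leq\rho(0)$, we have
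\begin{equation}\label{identities}
J(v)=\tfrac1n\rho^{n/2},\quad-\tfrac d{dt}J(v)\asymp D^2,\quad\delta(v)\lesssim D,\quad\|\partial_tv^{p/2}\|_2\lesssim D+D^2 .
\end{equation}
Suppose that $\mathcal E=J(v)-\mathrm{const}$ satisfies $0<\mathcal E\lesssim D^{1+1/\ell}$ on $[t_1,t_2]$. Then $-\frac d{dt}\mathcal E^{1/(\ell+1)}\gtrsim D$. So, if $\mathcal E\leq1$,
\begin{equation}\label{length}
\|v^{p/2}(t_2)-v^{p/2}(t_1)\|_2\leq C_\ell\,\mathcal E(t_1)^{\frac1{\ell+1}} .
\end{equation}
We measure concentration by $\fm(v,r)=\sup_x\int_{B(x,r)}v^p$. The quantity $\sqrt{\fm(v,r)}$ is a $1$-Lipschitz function of $v^{p/2}\in L^2$.

\begin{Lem}\label{small}
There is $\kappa>0$ with the following property. If the initial metric has size at most $N$ and $\fm(v(t),r)\leq2\kappa$ on $[0,T]$, then $\int u^{2q}\leq C(N,r)$ on $[0,T]$. The constants are independent of $T$ and locally uniform in $g\in\cG'$.
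\end{Lem}

\begin{proof}
Let $w=u^{p/2}$, so that $\|w\|_2=1$. By \eqref{flow} and \eqref{Kato},
\[
\frac2{n+2}\frac d{dt}\int u^{2q}=\int v^{p-2}w^2-\int u^qLu\leq\int v^{p-2}w^2-c\|\nabla w\|_2^2+C .
\]
A partition of unity at scale $r$ and the Sobolev inequality give
\[
\int v^{p-2}w^2\lesssim\kappa^{2/n}\big(\|\nabla w\|_2^2+r^{-2}\big).
\]
Also $\int u^{2q}\leq\|w\|_p^2\lesssim\|\nabla w\|_2^2+1$. For small $\kappa$ we obtain $\frac d{dt}\int u^{2q}\leq-c\int u^{2q}+Cr^{-2}$.
\end{proof}

\begin{Lem}\label{bounded}
If $\sup_t\int u^{2q}<\infty$, then the flow converges.
\end{Lem}

\begin{proof}
Let $c=\lim J(v(t))$. We claim that for some $\ell$ we have $J(v(t))-c\leq D^{1+1/\ell}$ for all $t\geq\ell$. Otherwise this fails with $\ell=k$ at times $t_k\geq k$, and then $D(t_k)\to0$. So $v(t_k)$ is a Palais--Smale sequence. It has no bubbles, because $2q>p$. This contradicts Proposition \ref{gradient}. By \eqref{length}, $u(t)$ converges in $L^p$. Since $D\to0$ along a sequence of times, the limit solves the Yamabe equation.

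It remains to improve the convergence. By \eqref{flow}, $\partial_t\log u\leq C$. Integrating $\partial_tu^q=\frac{n+2}4(\rho u^q-Lu)$ over $[t-1,t]$ therefore gives
\[
u(t)\lesssim\int_{t-1}^tu\lesssim G\big(u(t-1)^q\big).
\]
By \eqref{Green} and the Hardy--Littlewood--Sobolev inequality, a bound in $L^s$ with $s>p$ improves to a bound in $L^{\tilde s}$, where $\frac1p-\frac1{\tilde s}=q(\frac1p-\frac1s)$. After finitely many steps $u$ is uniformly bounded.

Then $(L+C)u\geq u$, and hence $u\gtrsim\int u\gtrsim1$. In a gauge of bounded scalar curvature, $u^q$ now solves a uniformly parabolic equation in divergence form with bounded right-hand side. The parabolic Harnack inequality \cite{Stu} gives a uniform H\"older bound on $\Mb$. So the convergence is uniform, and it is smooth on compact subsets of $M$ by interior regularity.
\end{proof}

\begin{Thm}\label{stable}
Let $g\in\cG'$ have property \textup{(\L)}, and let $N>0$. Then $g$ has a $[\,\cdot\,]_2$-neighbourhood in $\cG'$ in which every flow with initial metric of size at most $N$ converges.
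\end{Thm}

\begin{proof}
Take $\kappa<\frac14Y(M,g)^{n/2}$ as in Lemma \ref{small}. By the last two lemmas it suffices to find $r>0$ such that $\fm(v(t),r)\leq2\kappa$ for all these flows and all $t$. Suppose that there is no such $r$. Then there are metrics $g_j\to g$, and flows $v_j$ with initial size at most $N$, such that $\sup_t\fm(v_j(t),1/j)>2\kappa$. We write $J_j$ and $\delta_j$ for the quantities defined by $g_j$. They converge to $J$ and $\delta$ uniformly on bounded sets.

\emph{Step 1: The energy level.} For small dyadic $r$ and $j>1/r$, let $t_j(r)$ be the first time at which $\fm(v_j,r)=2\kappa$. This time increases as $r$ decreases. Along a diagonal subsequence the limits
\[
c(r)=\lim_jJ_j\big(v_j(t_j(r))\big)
\]
exist. They decrease to some $c>0$ as $r\to0$.

We claim that there is $\ell$ such that, for the metric $g$ and all $v\geq0$,
\begin{equation}\label{barrier}
\fm(v,1/\ell)\geq\kappa/2,\quad|J(v)-c|\leq1/\ell\quad\Longrightarrow\quad J(v)-c<\delta(v)^{1+1/\ell}.
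\end{equation}
Indeed, counterexamples for $\ell=1,2,\dots$ would form a Palais--Smale sequence with at least one bubble. This contradicts the strict inequality in Proposition \ref{gradient}.

\emph{Step 2: A crossing with little loss of energy.} Let $0<\omega<1/(2\ell)$, and choose $r'$ with $c(r')<c+\omega$. By Lemma \ref{small}, $v_j(t_j(r'))$ is bounded in $L^{2q}$. So there is a dyadic $r<\min(r',1/\ell)$ with $\fm(v_j(t_j(r')),r)<\kappa$ for all large $j$. Hence $[t_j(r'),t_j(r)]$ contains an interval $\mathcal T_j$ on which $\fm(v_j,r)$ passes from $\kappa$ to $2\kappa$ and stays between these values. On $\mathcal T_j$ we have
\[
c-o(1)\leq J_j(v_j)\leq c+\omega .
\]

\emph{Step 3: The crossing is impossible.} The numbers $\delta(v_j(t))$, for $t\in\mathcal T_j$ and large $j$, are bounded away from zero. Otherwise we would find a Palais--Smale sequence for $g$ with $\kappa/2\leq\fm(\cdot,r)\leq3\kappa$. By \eqref{quantum} it has no bubbles. So it subconverges to a critical point $v$ with $\fm(v,r)\geq\kappa/2$ and $c\leq J(v)\leq c+\omega$. This contradicts \eqref{barrier}.

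Choose $\tau_j\to0$ so that $\mathcal E_j=J_j(v_j)-c+\tau_j$ is positive on $\mathcal T_j$. By \eqref{barrier} and the lower bound on $\delta$, we have $\mathcal E_j\leq2\delta_j(v_j)^{1+1/\ell}$ on $\mathcal T_j$ for large $j$. Then \eqref{identities} and \eqref{length} give
\[
\sqrt{2\kappa}-\sqrt\kappa\leq C_\ell(2\omega)^{\frac1{\ell+1}} .
\]
The constant $C_\ell$ does not depend on $\omega$ or $r$. For small $\omega$ this is a contradiction.
\end{proof}

Theorem \ref{criterion} follows from Lemma \ref{classify}, Lemma \ref{AubinL} and Theorem \ref{stable}.

\section{Bubbles at regular points}\label{s:reg}

From now on $n\geq6$. We first recall the test functions of \cite[\S3]{Br2}.

Let $\Omega$ be a compact smooth domain in a Riemannian manifold, on which $L$ is positive under Dirichlet conditions, and let $x$ be an interior point. In conformal normal coordinates at $x$, write the metric as $\exp(h)$, with determinant $1+O(|y|^{2d+2})$. Let $h_a$, $2\leq|a|\leq d$, be the Taylor coefficients of $h$. They all vanish exactly when $\nabla^kW(x)=0$ for $k\leq d-2$. In that case we call $x$ \emph{Weyl-flat}. Let $G_\Omega\sim|y|^{2-n}$ be the Dirichlet Green's function with pole $x$.

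Brendle corrects the standard bubble of scale $\eps$ on a small ball $B_r$, and glues it to a multiple of $\eps^{(n-2)/2}G_\Omega$. The resulting function $w_{x,\eps}\geq0$ depends continuously on $(x,\eps)$. Its $H^1$-distance to the bubble tends to zero with $\eps$. For small $r$, and up to a constant normalization of $w_{x,\eps}$, it satisfies
\begin{equation}\label{Brendle}
\begin{split}
\frac{Y(S^n)\|w_{x,\eps}\|_p^2-Q(w_{x,\eps})}{\eps^{n-2}}\geq{}&\mathcal I(x,r)+\theta\sum_a|h_a|^2\int_{B_r}(\eps+|y|)^{2|a|+2-2n}dy\\
&-C\sum_a|h_a|\,r^{|a|+2-n}-Cr^{2d+4-n}-o(1).
\end{split}
\end{equation}
Here $\theta>0$, and $o(1)\to0$ as $\eps\to0$ with $r$ fixed. The term $\mathcal I(x,r)$ is a flux integral over $\partial B_r$ of $G_\Omega$, $h$ and their first derivatives. At a Weyl-flat point it converges, as $r\to0$, to a positive multiple of the ADM mass of $G_\Omega^{4/(n-2)}g$.

We use two features of the proof of \eqref{Brendle}. First, it is written for closed manifolds, but outside $B_r$ it only integrates by parts using $LG_\Omega=0$. So it applies with Dirichlet conditions, and we extend $w_{x,\eps}$ by zero. Second, its constants come from Taylor expansions of the metric and of $G_\Omega$. So they are uniform for metrics in a $C^{m_0}(\Omega)$-neighbourhood, for some $m_0=m_0(n)$.

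We call $x$ \emph{good} if it is not Weyl-flat, or if it is Weyl-flat and the mass is positive for some $\Omega$.

\begin{Lem}\label{good}
If $x$ is good, then $\cY(w_{x',\eps})<Y(S^n)$ for all small $\eps$, all $x'$ near $x$, and all metrics that are $C^{m_0}(\Omega)$-close to the given one.
\end{Lem}

\begin{proof}
If some $h_a\neq0$, the corresponding integral in \eqref{Brendle} diverges as $\eps\to0$, because $2|a|\leq n-2$. Otherwise fix $r$ so small that $\mathcal I(x,r)>2Cr^{2d+4-n}$, which is possible since $2d+4>n$. For nearby points and metrics this inequality persists and the $h_a$ are small.
\end{proof}

\begin{Lem}\label{cones}
Every regular point $x$ of a singular model cone $\cC$ is good.
\end{Lem}

\begin{proof}
Suppose first that the link is smooth and nowhere of constant curvature. The cone is scalar-flat, and its curvature tensor annihilates the radial direction. So $W(x)=0$ would force first the Ricci tensor and then the full curvature to vanish at $x$. This is excluded.

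In all other cases $\cC$ is Ricci-flat with cone angles less than $2\pi$. By \cite{BKMR,Ket} it is an $\mathrm{RCD}(0,n)$ space. Let $x$ be Weyl-flat and $r=\dist(x,\cdot)$. The full curvature is then $O(r^{d-1})$. The Riccati equation gives $\partial_r\log\det g_\cC=O(r^{2d+1})$ in normal coordinates. So these are already conformal normal coordinates, and $\Delta r^{2-n}=O(r^{-1})$.

Let $G_x\sim r^{2-n}$ be the Green's function of $\cC$. The function $\psi=G_x-r^{2-n}$ is therefore continuous at $x$, and $r|\nabla\psi|\to0$ there. The mass is a positive multiple of $\psi(x)$. By the Laplacian comparison theorem \cite{Gig}, $\psi$ is superharmonic on $\cC$. It tends to zero at infinity, so either $\psi>0$ or $\psi\equiv0$.

In the second case $r^{2-n}$ is harmonic away from $x$, so all balls about $x$ have Euclidean volume. Then $\cC=\R^n$ by \cite{DG}, contrary to $\lambda_1(Z)>\dim Z$. Thus $\psi(x)>0$.

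The singular set has zero capacity. Hence $G_\Omega$ increases to $G_x$ as $\Omega$ exhausts the regular part, and the mass is positive for large $\Omega$.
\end{proof}

\begin{Prop}\label{regular}
Let $g\in\cG'$ have nowhere vanishing Weyl tensor, and let $[g-g_*]_{m_0}<\infty$. Then the local Aubin inequality holds at every blow-up with $\cC=\R^n$.
\end{Prop}

\begin{proof}
For such a blow-up $\eps_k/\sigma(x_k)\to0$. If $x_k$ subconverges to a point of $M$, that point is good. Otherwise apply Lemma \ref{blowup} at the scale $\sigma(x_k)$. The points $x_k$ then converge to a regular point of a singular model cone, which is good by Lemma \ref{cones}. The rescaled metrics converge in $C^{m_0}(\Omega)$. In both cases Lemma \ref{good} and scale invariance provide the functions $w_k(y,\lambda)$, with centre $\varphi_k(y)$ and scale $\lambda\eps_k$.
\end{proof}

\section{Bubbles at singular points}\label{s:sing}

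Let $g_1\in\cG$ agree with $g_*$ near $\Sigma$, and fix $m\geq\max(m_0,2)$. We construct metrics with property (\L) that are arbitrarily $[\,\cdot\,]_m$-close to $g_1$.

\subsection{An oscillating perturbation}
Fix $\beta\in(\alpha,1)$, with $\beta<\frac12$ in case (B). Fix $\eta>0$ with $m\eta\leq\beta-\alpha$ and $\beta+\eta<1$. Let $\sigma_0$ be small, and such that $g_1=g_*$ on $\{\sigma<4\sigma_0\}$.

Choose a maximal disjoint family of balls $B_i=B(y_i,r_i)$ with $\sigma(y_i)<\sigma_0$ and $r_i=c_0\sigma(y_i)$. If $c_0$ is small, Lemma \ref{blowup} shows that the metrics $r_i^{-2}g_*$ are uniformly smooth in their normal coordinates $(y^1,\dots,y^n)$. Choose a uniformly smooth orthonormal coframe $(e^a)$ of $r_i^{-2}g_*$, with $e^1$ parallel to $dy^1$. With a fixed non-zero bump function $\xi$ supported in the unit ball, put
\[
h=r_i^2A_i\,\xi(y)\sin(\nu_iy^1)\,(e^2\otimes e^2-e^3\otimes e^3)\ \text{ on }B_i,\qquad A_i=r_i^{\beta+\eta},\quad\nu_i=r_i^{-\eta},
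\]
and $h=0$ elsewhere. Then $\sigma^k|\nabla^kh|\lesssim\sigma^{\beta+\eta-k\eta}\lesssim\sigma^{\alpha+\eta}$ for $k\leq m$.

The equation $W=0$ defines a submanifold of codimension greater than $n$ in the space of $2$-jets of metrics. By Thom's transversality theorem in the strong topology, there is a tensor $h'$ with $\sigma^k|\nabla^kh'|\leq\sigma_0\sigma^2$ for $k\leq m$ such that
\begin{equation}\label{g}
g:=g_1+h+h'
\end{equation}
has nowhere vanishing Weyl tensor. We have $[g-g_1]_m\lesssim\sigma_0^\eta$. In particular $g\in\cG'$ for small $\sigma_0$.

Let $x\in\Sigma$, let $\eps$ be small, and write $V=V_{x,\eps}$. We call $u\in H^1$ \emph{tame} if
\[
|\nabla^ku|\lesssim\sigma^{-k}V\qquad\text{for all }k\leq k_0:=\lceil\beta/\eta\rceil+2 ,
\]
with constants independent of $x$ and $\eps$. Since $x\in\Sigma$, the function $V$ is comparable to a constant on each ball $B(y,c_0\sigma(y))$, and $\sigma^2V^{q-1}\lesssim1$.

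\begin{Lem}\label{osc}
For tame $u$ and $\psi$, for $e\in H^1$, and for small $s>0$, we have
\begin{align}
Q_g(u,\psi)-Q_{g_1}(u,\psi)&=-\frac14\int|\nabla h|^2u\psi+O(\eps^{2\beta+\eta}),\label{o1}\\
|Q_g(u,e)-Q_{g_1}(u,e)|&\leq C_s\,\eps^{\beta-s}\|e\|,\label{o2}\\
\int V^p\,|d\Vol_g-d\Vol_{g_1}|&\lesssim\eps^{2\beta+\eta}.\label{o3}
\end{align}
Moreover, $\int|\nabla h|^2u^2\asymp\eps^{2\beta}$ if $u\gtrsim V$ on $B(x,2\eps)$.
\end{Lem}

\begin{proof}
The tensor $h'$ changes $Q(u,\psi)$ by $O(\int V^2)=O(\eps^2)$, so we may ignore it in \eqref{o1}. Rescale $B_i$ to unit size. After an integration by parts, the integrand of $Q(u,\psi)$ is a polynomial of degree two in the first derivatives of the metric, with coefficients that are smooth in the metric. We expand it in $h$, and measure each term relative to $r_i^{n-2}\sup_{B_i}V^2$.

The linear term is $O(A_i\nu_i^{2-k_0})$, by repeated integration by parts in $y^1$. The quadratic terms with two derivatives on $h$ are those of the Einstein--Hilbert action, namely $u\psi$ times
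\[
-\tfrac14|\nabla h|^2+\tfrac12\nabla_ah_{bc}\nabla_bh_{ac}+\text{terms containing }\nabla\operatorname{tr}h .
\]
Since $\operatorname{tr}h=0$ and $h(\nabla y^1,\cdot)=0$, this equals $-\frac14|\nabla h|^2+O(A_i^2\nu_i)$. The other quadratic terms are $O(A_i^2\nu_i)$, and the remainder is $O(A_i^3\nu_i^2)$. All these errors are $O(r_i^{2\beta+\eta})$. Their sum over $i$ is at most $C\int\sigma^{2\beta+\eta-2}V^2$, and \eqref{Kato} gives \eqref{o1}.

Next, $|g-g_1|+\sigma|\nabla(g-g_1)|\lesssim\sigma^\beta$. So the same integrated form bounds the left-hand side of \eqref{o2} by
\[
C\int\sigma^{\beta-1}V|\nabla e|+\sigma^{\beta-2}V|e| .
\]
Write $\sigma^{\beta-2}=\sigma^{\beta-s-1}\sigma^{s-1}$, and apply the Cauchy--Schwarz inequality and \eqref{Kato}. This gives \eqref{o2}. As $h$ is trace-free, the ratio of the volume forms is $1+O(\sigma^{2\beta+2\eta})$, which gives \eqref{o3}.

Finally, $|\nabla h|\lesssim\sigma^{\beta-1}$ gives the upper bound in the last assertion. By \eqref{tube}, $B(x,\eps)$ contains a point with $\sigma\gtrsim\eps$. By maximality of the family, some $B_i\subset B(x,2\eps)$ has $r_i\gtrsim\eps$. This ball contributes at least $cA_i^2\nu_i^2\gtrsim\eps^{2\beta}$.
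\end{proof}

\subsection{Spaces of bounded Ricci curvature}

\begin{Prop}\label{caseA}
In case \textup{(A)}, the metric \eqref{g} satisfies the local Aubin inequality at every blow-up with singular cone $\cC$.
\end{Prop}

\begin{proof}
Let $\Theta$ be the volume density of $\cC$ at the origin. For $z=(y,\lambda)$ put $x=\varphi_k(y)\in\Sigma$ and $\eps=\lambda\eps_k$. The density of $\Mb$ at $x$ tends to $\Theta$ and takes only finitely many values. So it equals $\Theta$ for large $k$.

\emph{Step 1: A radial function.} We use the classical comparison argument, compare \cite{Led}. By \cite{BKMR}, $(\Mb,g_*)$ is an $\mathrm{RCD}(K,n)$ space for some $K$. By the Bishop--Gromov inequality, the image of its volume measure under $r=\dist(x,\cdot)$ has the form
\[
(1+O(r^2))\,b(r)\,d\mu,\qquad d\mu=\Theta\,|S^{n-1}|\,r^{n-1}dr ,
\]
on $[0,\sigma_0]$, where $b$ is non-increasing and $b(0+)=1$. Extend $b$ by zero. Let $U(r)$ be the standard profile of scale $\eps$. Multiply its differential equation by $Ub$ and integrate. Since $U'\leq0$ and $b'\leq0$,
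\[
a_n\int U'^2\,b\,d\mu\leq\int U^p\,b\,d\mu\leq\int U^p\,d\mu=\cY_\cC(U_z)^{n/2}.
\]
Let $w^0=\chi(r/\sigma_0)U(r)$. The cutoff, the factor $1+O(r^2)$ and the bounded scalar curvature each contribute $O(\eps^2)$. Therefore
\[
\cY_{g_1}(w^0)\leq\cY_\cC(U_z)+C\eps^2 .
\]
Also $\|w^0-T_kU_z\|\to0$, uniformly in $z$. Indeed, the rescaled functions converge locally uniformly to $U_z$, and their energies converge to that of $U_z$.

\emph{Step 2: Smoothing.} Define $w^{i+1}=G\big((w^i)^q\big)$, using the Green operator of $g_1$. This does not increase $\cY_{g_1}$. To see this, let $F=(w^i)^q$. Then
\[
Q(w^{i+1})\leq\|F\|_{p'}\|w^{i+1}\|_p,\qquad\|F\|_{p'}\|w^i\|_p=Q(w^i,w^{i+1})\leq\|w^i\|\,\|w^{i+1}\| .
\]
Hence $\cY_{g_1}(w^{i+1})\leq\|F\|_{p'}^2/Q(w^{i+1})\leq\cY_{g_1}(w^i)$.

Each $w^i$ is continuous in $z$ and satisfies $w^i=T_kU_z+o(1)$. By \eqref{Green}, $w^i\asymp V$ for $i\geq1$. By Schauder estimates on the balls $B(y,c_0\sigma(y))$, each iteration gains at least one derivative. So $w_k(z):=w^{k_0+1}$ is tame.

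\emph{Step 3: The gain.} Lemma \ref{osc} now gives
\[
\cY_g(w_k(z))\leq\cY_\cC(U_z)+C\eps^2-c\,\eps^{2\beta}.
\]
Since $\beta<1$, this is less than $\cY_\cC(U_z)$ for large $k$.
\end{proof}

\subsection{Wedge spaces}

\begin{Prop}\label{caseB}
In case \textup{(B)}, let $U$ be a bubble on a singular cone $\cC$, with blow-up $T_k$. Then the metric \eqref{g} has property \textup{(\L)} at $U$. Moreover, $\cY_g(T_kU)<\cY_\cC(U)$ for large $k$.
\end{Prop}

\begin{proof}
We verify the hypotheses of Lemma \ref{degenerate}. Write $\eps=\eps_k$, and use unscaled coordinates $y$ in the chart at $x_k$.

By \eqref{LS} and Schauder estimates, $\Phi_k$ and $\Psi_k$ are tame, uniformly for small $z$. By Caccioppoli's inequality, their Dirichlet energy on $\{|y|\geq R\}$ is $O((\eps/R)^{n-2})$. Consider first the metric $g_\cC$. The cutoff in $T_k$ produces errors $O(\eps^{n-2})$ in (a) and (b), and an error $O(\eps^{(n-2)/2})\|e\|$ in the equations for $\Phi$ and $\partial_l\Phi$ when these are tested with $e$.

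Next pass from $g_\cC$ to $g_*$. The metrics differ by $O(|y|)$, and the scalar curvatures differ by $O(\sigma^{-1})$. By the energy bound above and \eqref{Kato} with $s=1$, the resulting errors are $O(\eps)$ in (a) and (b), and $O(\eps^{1/2})\|e\|$ in the tested equations.

Finally pass from $g_*$ to $g$, using Lemma \ref{osc}. Since $2\beta<1$, we obtain
\[
J(\Phi_k)\leq f(z)-c\,\eps^{2\beta},\qquad|dJ(\Phi_k)\Psi_k-\partial_lf(z)|\lesssim\eps^{2\beta}.
\]
In the tested equations the total error is $O(\eps^{\beta-s})\|e\|$. This includes the change of volume form in the terms without derivatives, which is at most $C\||y|^\beta V_k^q\|_{p'}\|e\|\lesssim\eps^\beta\|e\|$. By \eqref{LS} and its derivative in $z$, what remains are terms of the form $\int(T_kU)^{q-1}(T_k\zeta)e$ with $\zeta\in K_U$. These vanish for $e\in E_k$.

Thus (a)--(c) hold with $b_k=c\,\eps^{2\beta}$ and $\theta_k=C_s\eps^{\beta-s}$. Choose $s$ so small that $(\beta-s)(1+\gamma)>\beta$. Then $\theta_k^{2+2\gamma}=o(b_k)$, and Lemma \ref{degenerate} gives the strict inequality \eqref{L}.

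The same comparison gives $Q_g(T_kU)\leq Q_\cC(U)-c\,\eps^{2\beta}$ and $\|T_kU\|_p=\|U\|_p+o(\eps^{2\beta})$. This proves the last assertion.
\end{proof}

\section{Generic convergence of the normalized Yamabe flow}\label{s:proof}

Theorem \ref{main} is a consequence of the following more precise statement.

\begin{Thm}\label{main2}
Let $n\geq6$, and let Assumptions \ref{A1} and \ref{A2} hold. For each $N$ there is an open and dense set $\cG_N\subset\cG$ such that, for $g\in\cG_N$, we have $Y(M,g)<Y_\ell$, and every flow with initial metric of size at most $N$ converges.
\end{Thm}

\begin{proof}
Let $\cG_N$ be the interior of the set of metrics with these two properties. We have to show that it is dense. Cutting off $g-g_*$ near $\Sigma$ shows that the metrics $g_1$ which agree with $g_*$ near $\Sigma$ are dense in $\cG$. So it suffices to approximate such a $g_1$ in a given norm $[\,\cdot\,]_m$. Let $g$ be the metric \eqref{g}. It has property (\L), by Propositions \ref{regular}, \ref{caseA} and \ref{caseB} together with Lemma \ref{AubinL}.

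We next check that $Y(M,g)<Y_\ell$. Let $\cC$ be a tangent cone with $Y(\cC)=Y_\ell$. The proof of Proposition \ref{Struwe} applies on $\widehat\cC$, whose tangent cones are again model cones. Apply it to a minimizing Palais--Smale sequence. Any non-zero summand is a bubble $U$ on a model cone $\cC'$ with $\cY_{\cC'}(U)\leq Y_\ell$. Every model cone arises as a blow-up of $\Mb$. So the same three propositions give a function on $M$ whose quotient is less than $\cY_{\cC'}(U)$.

By Theorem \ref{stable} and the continuity of the Yamabe constant, both properties hold on a $[\,\cdot\,]_2$-neighbourhood $\mathcal U$ of $g$ in $\cG'$. The metric $g$ itself need not lie in $\cG$. However, $\sigma^{k-\alpha}|\nabla^k(g-g_*)|\to0$ at $\Sigma$ for $k\leq m$. Cutting off $g-g_*$ closer and closer to $\Sigma$ therefore gives metrics $g_j\in\cG$ with $[g_j-g]_m\to0$. For large $j$ they lie in $\mathcal U\cap\cG\subset\cG_N$. Since $[g-g_1]_m\lesssim\sigma_0^\eta$ is arbitrarily small, $\cG_N$ is dense.
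\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\bigcap_{N\in\mathbb N}\cG_N$ is residual, and every initial metric has finite size. The existence of a minimizer follows from $Y(M,g)<Y_\ell$ by \cite{ACM}, applied in a gauge of bounded scalar curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbifold}]
We may assume $\Sigma\neq\emptyset$, by \cite{Br2}. Then Assumptions \ref{A1} and \ref{A2}(A) hold with $g_*=g$. By Theorem \ref{criterion} it suffices to check the local Aubin inequality.

At a point with isotropy group $\Gamma$, the construction of $w_{x,\eps}$ can be carried out $\Gamma$-invariantly in an orbifold chart. All the integrals are then divided by $|\Gamma|$. So Lemma \ref{good} holds with $|\Gamma|^{-2/n}Y(S^n)$ in place of $Y(S^n)$, for centres $x'$ in the same stratum. This number is the quotient of the standard bubbles on $\R^n/\Gamma$. By hypothesis, every point is good, with $\Omega$ the whole orbifold.

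Consider a blow-up with cone $\R^n/\Gamma$ and $x_k\to x$. Lift $x_k$ to points $\tilde x_k$ with stabilizer $\Gamma$ in a chart at $x$, whose group we denote by $\Gamma_x$. If $\Gamma=\Gamma_x$, apply Lemma \ref{good} at $x$. Otherwise put
\[
d_k=\min_{\gamma\in\Gamma_x\setminus\Gamma}\dist(\gamma\tilde x_k,\tilde x_k).
\]
Then $d_k\to0$ and $\eps_k/d_k\to0$. After rescaling by $d_k^{-1}$, the orbifolds subconverge smoothly to a flat quotient $\R^n/\Gamma'$. The points converge to a point $y$ with stabilizer $\Gamma\subsetneq\Gamma'$. The Green's function with pole $y$ is $\sum_{\gamma\in\Gamma'/\Gamma}|\cdot-\gamma y|^{2-n}$, and its constant term at $y$ is positive. So $y$ is good, with $\Omega$ a large ball, and Lemma \ref{good} applies again.
\end{proof}

\section{Future research directions and open problems}

Our generic theorem does not cover the dimensions $3\leq n\leq5$. The criterion of Theorem \ref{stable} is valid there, but the Weyl tensor no longer helps at regular points. One would need a positive mass theorem for the stratified space itself, with its strata of codimension two.

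Cone angles greater than $2\pi$ are also left open. The comparison argument of Lemma \ref{cones} then fails, and regular points of the model cone can have negative mass. It would be interesting to know whether generic flows converge nevertheless.

Finally, genericity is measured here with an exponent $\alpha<1$, because the gain $\eps^{2\beta}$ has to dominate errors of order $\eps^2$, or of order $\eps$ in case (B). For metrics that approach their cones faster, the analysis of \cite{FM} suggests that the answer depends on the stability of the links.

\end{document}
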